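\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{On Ehrhart's volume bound for duals of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Nill and Paffenholz proved Ehrhart's volume conjecture, including its equality case, for convex
  bodies contained in the dual of a lattice polytope. Their proof and its simplification by Szarek
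  both rest on Gr\"unbaum's inequality.

  In this note we obtain the bound and the equality case together by integrating one affine
  function. The argument takes a few lines and uses no theorem of convex geometry. It also gives a
  stability estimate, and it lowers the exponent in the version of the bound for bodies with
  arbitrary barycenter.
\end{abstract}

\maketitle

\section{Introduction}

By Minkowski's theorem, an origin-symmetric convex body in $\R^n$ with no nonzero lattice point in
its interior has volume at most $2^n$. Ehrhart \cite{Ehr64} asked what happens when symmetry is
weakened to a condition on the barycenter. Here a \emph{convex body} is a compact convex set, and two
bodies are \emph{unimodularly equivalent} if one is the image of the other under a map
$x\mapsto Ux+t$ with $U\in \mathrm{GL}_n(\Z)$ and $t\in\Z^n$. We write $\0=(0,\ldots,0)$,
$\1=(1,\ldots,1)$ and $\Delta_n=\conv(\0,e_1,\ldots,e_n)$. In the form given in \cite{NP14},
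the expected answer reads as follows.

\begin{conj}[Ehrhart '64]\label{ehrhart}
  Suppose that an $n$-dimensional convex body $K\subseteq\R^n$ has barycenter $\0$ and no other
  lattice point in its interior. Then $\vol(K)\le (n+1)^n/n!$, and the bodies attaining this bound are
  exactly those unimodularly equivalent to $(n+1)\Delta_n$.
\end{conj}

This is now a theorem. In 2026 the inequality was proved by OpenAI \cite[Ch.~8]{OAI26} and the
equality case by J.~Liu \cite{Liu26}. Both proofs are complex-analytic, and they involve a real
Monge--Amp\`ere equation and the convexity of Bergman kernels.

Our subject is the case that arises in toric geometry. Let $Q\subseteq\R^n$ be a \emph{lattice
polytope}, that is, the convex hull of finitely many points of $\Z^n$, and let $\0$ lie in its
interior. The \emph{dual polytope} of $Q$ is
\[
  Q^*\ :=\ \{x\in\R^n \;:\; \pro{l}{x}\ge -1 \text{ for every vertex } l \text{ of } Q\}.
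\]
If the vertices of $Q$ are primitive, then $Q$ defines a toric Fano variety of anticanonical degree
$n!\,\vol(Q^*)$. This variety is K\"ahler--Einstein precisely when $Q^*$ has barycenter $\0$, see
\cite[Thm.~1.3]{BB17}. Berman and Berndtsson \cite[Cor.~1.4]{BB17} established Ehrhart's inequality
for such polytopes. Nill and Paffenholz \cite[Thm.~1.4]{NP14} then proved the following statement,
which singles out projective space as the only variety of maximal degree in this class.

\begin{theorem}[Nill, Paffenholz '14]\label{main}
  Let $Q\subseteq\R^n$ be a lattice polytope with $\0$ in its interior, and let $K\subseteq Q^*$ be an
  $n$-dimensional convex body with barycenter $\0$. Then
  \[
    \vol(K)\ \le\ \frac{(n+1)^n}{n!},
  \]
  with equality if and only if $K$ is unimodularly equivalent to $(n+1)\Delta_n$.
\end{theorem}

The proof in \cite{NP14} starts from an argument of Klartag \cite[Rem.~3.2]{BB17}, which moves $K$
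into the non-negative orthant and applies Gr\"unbaum's inequality \cite{Gru60}, a consequence of the
Brunn--Minkowski theorem. In the equality case it goes on to show that $K$ is a reflexive polytope,
invokes a theorem on the roots of such polytopes, and ends with a case analysis of facet normals. The
simplest earlier proof that we know is Szarek's variant \cite[Rem.~2.3]{NP14}. It replaces these
last steps by the classification of the equality cases of Gr\"unbaum's inequality.

The purpose of this note is to show that neither Gr\"unbaum's inequality nor its equality case is
needed. We keep the passage to the orthant. There, the difference between the conjectured bound and
the volume turns out to be the integral of a non-negative function over the symmetric difference of
the body and the simplex, and both assertions can be read off from this identity.

\smallskip

\textbf{Organization of the paper:} We prove Theorem~\ref{main} in Section~2. Section~3, on which the
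proof does not depend, treats bodies whose barycenter is not the origin.

\smallskip

\textbf{Acknowledgments:} The map $\phi$ below is taken from \cite{BB17,NP14}, and for convex sets
the inequality contained in Lemma~\ref{identity} is \cite[Thm.~1.5]{BB17}. The comparison that
proves the lemma is the classical bathtub principle \cite[Thm.~1.14]{LL01}. It is also an elementary
counterpart of Fujita's volume estimate for K\"ahler--Einstein Fano manifolds \cite{Fuj18}, as we
explain in Remark~\ref{fujita}. Our contribution is the observation that this comparison alone
yields all of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main}}

Put
\[
  S\ :=\ (n+1)\Delta_n \qquad\text{and}\qquad f(y)\ :=\ n+1-(y_1+\cdots+y_n),
\]
so that $S=\{y\in\R^n_{\ge0} : f(y)\ge0\}$. The simplex $S$ has volume $(n+1)^n/n!$, and its
barycenter is the mean of its vertices, which is $\1$.

\begin{lemma}\label{identity}
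  Let $A\subseteq\R^n_{\ge0}$ be a compact set of positive volume with barycenter $\1$. Then
  \begin{equation}\label{eq:identity}
    \vol(S)-\vol(A)\ =\ \int_{S\setminus A}|f|\ +\ \int_{A\setminus S}|f|\,.
  \end{equation}
\end{lemma}

\begin{proof}
  The mean of an affine function over a set is its value at the barycenter. Since $f(\1)=1$, we have
  $\int_S f=\vol(S)$ and $\int_A f=\vol(A)$. Subtracting, we get
  \[
    \vol(S)-\vol(A)\ =\ \int_{S\setminus A}f\ -\ \int_{A\setminus S}f\,.
  \]
  Finally, $f\ge0$ on $S$, and $f<0$ on $A\setminus S$ because $A\subseteq\R^n_{\ge0}$.
\end{proof}

Now let $K$ and $Q$ be as in the theorem. Since $Q$ is $n$-dimensional, it has linearly independent
vertices $l_1,\ldots,l_n$. Define
\[
  \phi(x)\ :=\ (\pro{l_1}{x}+1,\ \ldots,\ \pro{l_n}{x}+1),\qquad d\ :=\ |\det(l_1,\ldots,l_n)|,
\]
and note that $d$ is a positive integer. The convex body $A:=\phi(K)$ lies in $\R^n_{\ge0}$ because
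$K\subseteq Q^*$, and its barycenter is $\phi(\0)=\1$. Hence \eqref{eq:identity} gives
\begin{equation}\label{eq:chain}
  \vol(K)\ \le\ d\,\vol(K)\ =\ \vol(A)\ \le\ \vol(S)\ =\ \frac{(n+1)^n}{n!}\,.
\end{equation}

Suppose that equality holds throughout. Then $d=1$, so $\phi$ is an affine automorphism of $\Z^n$.
Moreover, both integrals in \eqref{eq:identity} vanish. As $f$ is zero only on a hyperplane,
$S\setminus A$ and $A\setminus S$ are null sets. The open sets $\operatorname{int}(S)\setminus A$ and
$\operatorname{int}(A)\setminus S$ are therefore empty, and taking closures of the interiors gives
$S\subseteq A\subseteq S$. Thus $\phi(K)=(n+1)\Delta_n$. Conversely, any body unimodularly equivalent
to $S$ has the same volume as $S$. \qed

\begin{remark}
  The identity also gives a stability estimate that does not depend on the dimension. \emph{If in
  Theorem~\ref{main} we have $\vol(K)\ge(1-\varepsilon)\vol(S)$ with $0<\varepsilon<1/2$, then $\phi$
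  is an affine automorphism of $\Z^n$, and the symmetric difference of $\phi(K)$ and $S$ has volume at
  most $4\sqrt{\varepsilon}\,\vol(S)$.}

  Indeed, \eqref{eq:chain} forces $d<2$, so $d=1$, and \eqref{eq:identity} gives
  $\int_{S\setminus A}f\le\varepsilon\vol(S)$. Hence the part of $S\setminus A$ where
  $f\ge\sqrt\varepsilon$ has volume at most $\sqrt\varepsilon\,\vol(S)$. The remaining part lies in
  $S\setminus(n+1-\sqrt\varepsilon)\Delta_n$, which by Bernoulli's inequality also has volume at most
  $\sqrt\varepsilon\,\vol(S)$. Finally, $\vol(A\setminus S)\le\vol(S\setminus A)$ because
  $\vol(A)\le\vol(S)$.
\end{remark}

\begin{remark}\label{fujita}
  Fujita \cite{Fuj18} bounds the degree of a K\"ahler--Einstein Fano manifold $X$ by integrating the
  estimate $\vol(-K_X-tE)\ge(-K_X)^n-t^n$ over $t$, where $E$ is the exceptional divisor of the blow-up
  of a point. At a torus-fixed point of a toric manifold this estimate becomes
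  \[
    \vol\{y\in A \;:\; y_1+\cdots+y_n\ge t\}\ \ge\ \vol(A)-t^n/n!\,.
  \]
  Integrating over $0\le t\le n+1$ gives $n\vol(A)\ge(n+1)\vol(A)-\vol(S)$, which is again the
  inequality $\vol(A)\le\vol(S)$. Lemma~\ref{identity} may be seen as this computation with the error
  term kept. In the geometric setting the equality case requires a characterization of projective
  space, see \cite{Fuj18} and, for singular varieties, \cite{Liu18}. Here the error term takes its
  place.
\end{remark}

\section{Arbitrary barycenters and the greatest lower bound on the Ricci curvature}

The following invariant is due to Li \cite{Li11}, who showed that for a toric Fano manifold with
polytope $Q$ the number $R(Q^*)$ is the greatest lower bound on the Ricci curvature.

\begin{definition}
  Let $K\subseteq\R^n$ be a convex body with $\0$ in its interior and with barycenter $b$. For
  $b\ne\0$, let $R(K)$ be the unique $r\in(0,1)$ such that $-\frac{r}{1-r}\,b$ lies on the boundary of
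  $K$. For $b=\0$, put $R(K):=1$.
\end{definition}

Nill and Paffenholz \cite[Cor.~3.5]{NP14} deduce from Theorem~\ref{main} that such a body has volume
at most $(n+1)^n/(n!\,R(K)^n)$ if it lies in the dual of a lattice polytope. Since our proof works with
any $n$ linearly independent vertices of $Q$, we can choose one of them to suit the barycenter. This
saves a factor $R(K)$.

\begin{prop}\label{general}
  Let $Q\subseteq\R^n$ be a lattice polytope and $K\subseteq Q^*$ a convex body, both with $\0$ in
  the interior. Then
  \[
    \vol(K)\ \le\ \frac{(n+1)^n}{n!\,R(K)^{n-1}},
  \]
  with equality if and only if $K$ is unimodularly equivalent to $(n+1)\Delta_n$.
\end{prop}

\begin{proof}
  Let $b$ be the barycenter of $K$ and $r:=R(K)$. For $b=\0$ the claim is Theorem~\ref{main}, so let
  $b\ne\0$. Then $K$ is not unimodularly equivalent to $S$, as the only interior lattice point of $S$ is
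  its barycenter. It remains to prove that the inequality is strict.

  Since $\0$ is interior to $Q$, some vertex $l_1$ of $Q$ satisfies $\pro{l_1}{b}<0$. Extend it to
  linearly independent vertices $l_1,\ldots,l_n$, define $\phi$ and $d$ as in Section~2, and write
  $\phi(b)=(\beta_1,\ldots,\beta_n)$. All $\beta_i$ are positive because $b$ is interior to $K$, and
  $\beta_1<1$ by the choice of $l_1$. From $-\frac{r}{1-r}\,b\in Q^*$ we get
  $\pro{l_i}{b}\le\frac{1-r}{r}$, that is, $\beta_i\le1/r$.

  Dividing the $i$-th coordinate by $\beta_i$ for each $i$ turns $\phi(K)$ into a body in
  $\R^n_{\ge0}$ with barycenter $\1$ and volume $d\vol(K)/(\beta_1\cdots\beta_n)$. By
  Lemma~\ref{identity},
  \[
    \vol(K)\ \le\ \frac{\beta_1\cdots\beta_n}{d}\,\vol(S)\ <\ \frac{\vol(S)}{r^{n-1}}\,.\qedhere
  \]
\end{proof}

We close by noting that for $n\ge2$ the exponent $n-1$ cannot be lowered. For a positive integer $m$,
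let $Q=\conv(e_1,\ldots,e_n,-(1,\ldots,1,m))$ and $K=Q^*$. Then $K+\1$ is the simplex with vertices
$\0$, $(n+m)e_1,\ldots,(n+m)e_{n-1}$ and $\frac{n+m}{m}e_n$. So $\vol(K)=(n+m)^n/(n!\,m)$, and the
barycenter $b$ of $K$ satisfies $b+\1=\frac{n+m}{n+1}(1,\ldots,1,\frac1m)$. Since $K=Q^*$, the number
$1/R(K)$ is the maximum of $1+\pro{l}{b}$ over the vertices $l$ of $Q$, which is $\frac{n+m}{n+1}$.
Hence $\vol(K)\,R(K)^{\alpha}\to\infty$ as $m\to\infty$ for every $\alpha<n-1$.

\end{document}
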